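\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\s}{\mathfrak s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title[A martingale flow for a Rosenzweig-Porter-type model]
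{Local law and eigenstate thermalization for a Rosenzweig-Porter-type model
by a single martingale flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Cipolloni, Erd\H{o}s and Henheik on
$H_0+\lambda W$, with $H_0$ an arbitrary Hermitian matrix and $W$ a Wigner matrix: the
averaged and isotropic local law, and eigenstate thermalization. Each entry of $W$,
whatever its distribution, is the endpoint of a martingale with deterministic conditional
variances. Along this martingale the method of characteristics leads from the deterministic
approximation directly to the resolvent. No global law, cumulant expansion, Green function
comparison or induction on scales is needed. The local law is obtained on a larger spectral
domain and without any bound on $H_0$.
\end{abstract}

\maketitle

\section{Introduction}

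A local law states that the resolvent of a large random matrix is close to a deterministic
matrix, down to spectral scales just above the eigenvalue spacing. Such laws were first
proved for Wigner matrices \cite{ESY}. They underlie much of what is known about
eigenvectors, from delocalization to the eigenstate thermalization hypothesis (ETH)
\cite{CES21}.

This paper concerns the model $H_\lambda=H_0+\lambda W$, in which a deterministic Hermitian
matrix $H_0$ is perturbed by a Wigner matrix $W$ with coupling $\lambda>0$. It goes back to
Rosenzweig and Porter \cite{RP}. For $H_0$ with regular spectrum its eigenvectors were
studied by von Soosten and Warzel \cite{vSW1} and by Benigni \cite{Ben}. Cipolloni,
Erd\H{o}s and Henheik \cite{CEH} recently removed all regularity assumptions. Their two main
results are a single resolvent local law and the ETH, with error terms that follow the
inhomogeneous profile of the deterministic approximation $M$. We reprove both, as
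Theorems~\ref{thm:LL} and~\ref{thm:ETH}.

The proof in \cite{CEH} uses the zigzag strategy of \cite{CES24,CEH23}. Its core, the zig
step, is the method of characteristics \cite{Pas,vSW1,HL}: the matrix performs a diffusion
while the spectral parameter moves so as to cancel the main It\^o term. This step is short,
but it adds a Gaussian component to the matrix. Most of the work goes into removing that
component by Green function comparison, scale by scale, and into the global law that starts
the induction. Both require cumulant expansions of high moments to arbitrary order.

Our proof has only a zig step. The cancellation along the characteristics needs just two
properties of the driving process $W_t$: it is a martingale, and its entries gain variance
at the \emph{deterministic} rate $1/N$. A continuous real martingale of this kind is
Gaussian. With jumps, however, every terminal distribution can be reached: one reveals an
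entry gradually and records its conditional mean whenever its conditional variance has
dropped by a fixed amount (Lemma~\ref{lem:embed}). The resulting flow starts at $W_0=0$,
where the resolvent \emph{equals} $M$, so there is no global law to prove. It ends at $W$,
so there is nothing to remove. The only price is the effect of the jumps, which we compute
by inverting a $2\times2$ matrix (Lemma~\ref{lem:jump}).

Two earlier works on non-Gaussian characteristic flows are closest to this idea. Von Soosten
and Warzel \cite{vSW2} embed entries with a regular density in continuous martingales. The
variance rates are then random, and they obtain the weak local semicircle law in the bulk.
Henheik and Knowles \cite{HK} prove an optimal local law for sparse Erd\H{o}s-R\'enyi graphs
by opening the edges at exponential times along a matrix valued characteristic, and they
point out that their method extends to other models. The idea of avoiding the comparison
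step by a jump process and its Dynkin martingale is theirs. What we add is a process with
deterministic variance rate for an arbitrary entry distribution, for which the
characteristic is a straight line and $M$ is constant. Martingales with deterministic
variance rate are known as normal martingales \cite{Em}. Our construction samples the
martingale that Bass \cite{Bass} used for the Skorokhod problem; see \cite{EMZ} for other
uses of martingale embeddings. The stopping time and Gronwall scheme, and the choice of the
two tracial quantities in Section~\ref{sec:two}, follow the zig step of \cite{CEH}.

The proof of the local law is in Sections~\ref{sec:flow} and~\ref{sec:single}, apart from a
truncation in Appendix~\ref{app:trunc}. Sections~\ref{sec:ETH} and~\ref{sec:two} are needed
only for the ETH.

\subsection*{Notations}
For $X\in\C^{N\times N}$ we write $\langle X\rangle:=N^{-1}\Tr X$,
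$\Im X:=(X-X^*)/2\ii$ and $X_{\bm x\bm y}:=\langle\bm x,X\bm y\rangle$. The operator norm is
$\|X\|$, and $\|X\|_2:=(\Tr XX^*)^{1/2}$. The standard basis vectors are $\bm e_a$, and
$E_{ab}:=\bm e_a\bm e_b^*$. Both $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$
depends only on the constants $C_p$ in Assumption~\ref{ass} and on exponents that are
declared fixed; $f\sim g$ means $f\lesssim g\lesssim f$. We always take $N$ large. An event
holds \emph{with very high probability} if, for each $D>0$, it fails with probability at
most $N^{-D}$ once $N\ge N_0(D)$. We write $X\prec Y$ if, for each $\delta>0$,
$X\le N^\delta Y$ with very high probability. Such a statement is uniform in a parameter if
$N_0$ does not depend on it.

\section{Main results}\label{sec:main}

Let $H_\lambda=H_0+\lambda W$ with a deterministic $H_0=H_0^*\in\C^{N\times N}$ and
$\lambda>0$. Both may depend on $N$, and all results are uniform in them.

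\begin{assumption}[Moment assumption]\label{ass}
The entries $w_{ab}$, $a\le b$, of $W=W^*$ are independent and centered, real or complex.
They satisfy $\E|w_{ab}|^2=1/N$ for $a<b$, and $\E|\sqrt Nw_{ab}|^p\le C_p$ for all $a\le b$
and $p\in\mathbb N$.
\end{assumption}

For $z\in\C\setminus\R$ let $G(z):=(H_\lambda-z)^{-1}$, and let $M(z)$ solve the Matrix
Dyson equation
\begin{equation}\label{eq:MDE}
M=(H_0-z-\lambda^2m)^{-1},\qquad m:=\langle M\rangle,\qquad \Im z\,\Im m>0 .
\end{equation}
It is classical \cite{Pas,Bia} that the solution exists and is unique, and that $m$ is the
Stieltjes transform of a probability measure. We set
\[
\eta:=|\Im z|,\qquad \rho:=\frac{|\Im m|}{\pi},\qquad
\Gamma:=\frac{\Im M}{\langle\Im M\rangle},\qquad
\nu:=\eta+\pi\lambda^2\rho,\qquad
\ell:=\frac{\eta\nu}{\lambda^2}=\pi\eta\rho+\frac{\eta^2}{\lambda^2}.
\]

\begin{lemma}[$M$-bounds]\label{lem:M}
Let $\lambda=1$ and $\Im z>0$. Then
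\[
\Im M=\nu MM^*=\nu M^*M,\qquad \|M\|\le\frac1\nu,\qquad
|m|^2\le\langle MM^*\rangle=1-\frac\eta\nu,\qquad \|\partial_zM\|\le\frac1{\eta^2}.
\]
For fixed $\Re z$, the functions $\nu$, $\eta\rho$ and $\eta/\rho$ are increasing in $\eta$.
\end{lemma}

\begin{proof}
The matrix $M$ is the resolvent of $H_0$ at $z+m$, and $\Im(z+m)=\nu$. This gives the first
three relations. Differentiating \eqref{eq:MDE} gives $M'=(1+m')M^2$ and
$1+m'=(1-\langle M^2\rangle)^{-1}$. Hence $|1+m'|\le\nu/\eta$ and
$\partial_\eta\nu=\Re(1+m')>0$. The monotonicity of $\eta\rho$ and $\eta/\rho$ holds for
every Stieltjes transform.
\end{proof}

\subsection{Single resolvent local law}

\begin{theorem}[Single resolvent local law]\label{thm:LL}
Fix $\epsilon>0$ and let $W$ satisfy Assumption~\ref{ass}. Then
\begin{align}
\big|\langle(G(z)-M(z))B\rangle\big|
&\prec\frac1N\sqrt{\frac{\rho}{\eta\ell}}\,\sqrt{\langle\Gamma BB^*\rangle},\label{eq:av}\\
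\big|\langle\bm x,(G(z)-M(z))\bm y\rangle\big|
&\prec\frac{\rho}{\sqrt{N\ell}}\,\sqrt{\Gamma_{\bm x\bm x}\Gamma_{\bm y\bm y}},\label{eq:iso}
\end{align}
uniformly in $z\in\C\setminus\R$ with $N\ell\ge N^\epsilon$ and in deterministic
$B\in\C^{N\times N}$ and $\bm x,\bm y\in\C^N$.
\end{theorem}

Since $\ell\ge\eta\rho$, the two prefactors are at most $1/(N\eta)$ and
$\sqrt{\rho/(N\eta)}$, and every $z$ with $N\eta\rho\ge N^\epsilon$ is covered. Thus
Theorem~\ref{thm:LL} contains \cite[Theorem~2.3]{CEH}. The polynomial bounds on
$\|H_0\|/\lambda$ and $|z|/\lambda$ assumed there are not needed, nor are identically
distributed entries or a condition on $\E w_{ab}^2$.

\subsection{Eigenstate Thermalization Hypothesis}
We recall the definitions of \cite{CEH}. For $z_1,z_2$ in the upper half plane write
$M_i:=M(z_i)$, and likewise $\Gamma_i,\rho_i,\eta_i,\nu_i,\ell_i$. Let
$\theta=\theta(z_1,z_2)$ be $1$, $\frac12$ or $0$ according as
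$\lambda^2\Re\langle M_1M_2^*\rangle$ is larger than, equal to or smaller than $\frac12$.
The regularization of an observable $A\in\C^{N\times N}$ and the control parameter
$\s_2=\s_2(z_1,z_2;A)$ are
\begin{align}
\mathring A&:=A-\theta\,\frac{\langle M_1AM_2^*\rangle}{\langle M_1M_2^*\rangle}\one,
\label{eq:reg}\\
\s_2^2&:=\langle\Gamma_1\mathring A\Gamma_2\mathring A^*\rangle
+\theta\lambda^2\bigg|\frac{\langle M_1\mathring A\Gamma_2\rangle
\langle\Gamma_1\mathring A^*M_2\rangle}{1-\lambda^2\langle M_1M_2\rangle}\bigg|
+(1-\theta)\lambda^4\max_*\big|\langle M_1^{(*)}\mathring AM_2^{(*)}\rangle\big|^2
\langle\Gamma_1\Gamma_2\rangle,\label{eq:s2}
\end{align}
with the maximum taken over the four choices of adjoints. For $E\in\R$ let
$\eta_{\mathfrak f}(E)$ be the solution $\eta$ of $N\eta\rho(E+\ii\eta)=1$. Let $\lambda_i$
and $\bm u_i$ be the eigenvalues and orthonormal eigenvectors of $H_\lambda$.

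\begin{theorem}[Eigenstate Thermalization Hypothesis]\label{thm:ETH}
Fix $\kappa_0\ge0$ and an arbitrarily small $\xi\in(0,1)$. Let $W$ satisfy
Assumption~\ref{ass}, let $\|H_0\|\lesssim\lambda N^{\kappa_0}$, and put
$\widehat\lambda_i:=\lambda_i+\ii N^\xi\eta_{\mathfrak f}(\lambda_i)$. Then, with very high
probability uniformly in deterministic $A$, we have for all $i,j$
\begin{equation}\label{eq:ETH}
\big|\langle\bm u_i,A\bm u_j\rangle
-\delta_{ij}\,\theta(\widehat\lambda_i,\widehat\lambda_j)
\langle\Gamma(\widehat\lambda_i)A\rangle\big|
\lesssim N^{2\xi}\,\frac{\s_2(\widehat\lambda_i,\widehat\lambda_j;A)}{\sqrt N}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.5]{CEH}. We add two comments.
\begin{itemize}
\item[(a)] [The factor $N^{2\xi}$] A power of $N^\xi$ also arises in the proof in
\cite{CEH}, where it is absorbed into $\prec$ because $\xi$ is arbitrarily small. We display
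it since, for fixed $\xi$, some such factor is necessary. For $\lambda=1$,
$H_0=N^{10}\operatorname{diag}(1,\dots,N)$, $i=j=\lfloor N/2\rfloor$ and $A=E_{ii}$, the left
side of \eqref{eq:ETH} is close to $1$, while $\s_2/\sqrt N\sim N^{-\xi}$.
\item[(b)] [Isolated eigenvalues] Near an isolated cluster of boundedly many eigenvalues of
$H_0$, the quantity $N\eta\rho$ can be of order one at $\widehat\lambda_i$. In contrast,
$N\ell\ge N^\xi$ always holds there. This is why we work with $\ell$ rather than $\eta\rho$.
\end{itemize}
\end{remark}

All theorems of this paper are invariant under
$(H_0,\lambda,z)\mapsto(H_0/\lambda,1,z/\lambda)$. Theorem~\ref{thm:LL} is also invariant
under $(H_0,W,z)\mapsto(-H_0,-W,-z)$. \emph{In all proofs we therefore take $\lambda=1$ and
spectral parameters in the upper half plane.}

\section{Two resolvent bound: Proof of Theorem \ref{thm:ETH}}\label{sec:ETH}

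As in \cite{CEH}, the ETH is read off from a bound on two resolvents. The following
statement contains \cite[Theorem~4.2]{CEH}, because $\Im G(\bar z)=-\Im G(z)$.

\begin{theorem}[Two resolvent bound]\label{thm:2G}
Fix $\epsilon>0$ and let $W$ satisfy Assumption~\ref{ass}. Then
\begin{equation}\label{eq:2G}
\langle\Im G(z_1)\mathring A\,\Im G(z_2)\mathring A^*\rangle
\lesssim\rho_1\rho_2\,\s_2(z_1,z_2;A)^2
\end{equation}
with very high probability, uniformly in deterministic $A$ and in $z_1,z_2$ in the upper
half plane with $N\ell_1,N\ell_2\ge N^\epsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ETH}]
By the monotonicity of $\nu$ and $\eta/\rho$, at the point $\widehat\lambda_i$ we have
\begin{equation}\label{eq:hat}
N\ell\ge N^\xi,\qquad N\eta\rho\le N^{2\xi}.
\end{equation}
At $z=E+\ii\eta$ with $\eta=\|H_0\|+|E|+1$ we have $\|H_0-z-m\|\le2\eta$, so
$\eta\Im m\ge1/4$. Hence $\eta_{\mathfrak f}(E)\le\|H_0\|+|E|+1$. On the event $\|W\|\le N$,
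which has very high probability, all $\widehat\lambda_i$ therefore lie in
\[
\mathcal D:=\{z:\ \Im z>0,\ N\ell\ge N^\xi,\ |z|\le N^{\kappa_0+3}\}.
\]
By a grid argument (Appendix~\ref{app:grid}), with very high probability \eqref{eq:2G} holds
for all $z_1,z_2\in\mathcal D$ at once. Take $z_1=\widehat\lambda_i$ and
$z_2=\widehat\lambda_j$, and keep one term of the spectral decomposition:
\[
N|\langle\bm u_i,\mathring A\bm u_j\rangle|^2
\le N^2\eta_1\eta_2\langle\Im G(z_1)\mathring A\,\Im G(z_2)\mathring A^*\rangle
\lesssim N^{4\xi}\s_2^2 ,
\]
where we used \eqref{eq:hat}. Since $M^*M/\langle MM^*\rangle=\Gamma$, the left side of
\eqref{eq:ETH} equals $|\langle\bm u_i,\mathring A\bm u_j\rangle|$.
\end{proof}

\section{Local law proofs: Martingale flow}\label{sec:flow}

The proofs of Theorems~\ref{thm:LL} and~\ref{thm:2G} have two steps.
\begin{itemize}
\item[\textbf{1.}] \textbf{Embedding.} Connect $0$ to $W$ by a jump martingale $W_t$ with
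deterministic variance rates.
\item[\textbf{2.}] \textbf{Characteristic flow.} Follow the resolvent of $H_0+W_t$ along the
line $z_t=z+(1-t)m$.
\end{itemize}
Fix $0<\delta\le\epsilon/20$ and put $K:=N^\delta$. By a truncation that keeps means and
variances unchanged (Appendix~\ref{app:trunc}), we may assume that
\begin{equation}\label{eq:bounded}
|w_{ab}|\le\frac{K}{2\sqrt N}.
\end{equation}

\subsection{Setting up the flow}

\begin{lemma}[Embedding with deterministic variances]\label{lem:embed}
Let $\chi$ be a centered complex random variable with $|\chi|\le L$ and $\E|\chi|^2=v$. For
each $n\ge1$ there is a martingale $(Z_k)_{k\ge0}$, real if $\chi$ is real, such that
\[
Z_0=0,\qquad Z_n\overset{\dd}{=}\chi,\qquad |Z_{k+1}-Z_k|\le2L,\qquad
\E\big[|Z_{k+1}-Z_k|^2\,\big|\,Z_0,\dots,Z_k\big]=\frac vn .
\]
\end{lemma}

\begin{proof}
Realize $\chi$ as a measurable function of a Brownian motion at time $1$, and let
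$(\mathcal F_s)$ be the augmented Brownian filtration. Every martingale in this filtration
has a continuous version \cite[Section~V.3]{RY}. Hence the conditional variance
\[
V_s:=\E\big[|\chi|^2\,\big|\,\mathcal F_s\big]-\big|\E[\chi\,|\,\mathcal F_s]\big|^2
\]
moves continuously from $V_0=v$ to $V_1=0$. For $k\le n$ let $\tau_k$ be the first time it
equals $(1-k/n)v$. These stopping times increase with $k$, so
$Z_k:=\E[\chi\,|\,\mathcal F_{\tau_k}]$ is a martingale bounded by $L$. By optional stopping,
\[
\E\big[|Z_{k+1}-Z_k|^2\,\big|\,\mathcal F_{\tau_k}\big]
=\E\big[V_{\tau_k}-V_{\tau_{k+1}}\,\big|\,\mathcal F_{\tau_k}\big]=\frac vn,
\]
and $V_{\tau_n}=0$ gives $Z_n=\chi$. After step $n$, continue with independent symmetric
steps $\pm\sqrt{v/n}$.
\end{proof}

For $a\le b$ take such a martingale $Z^{ab}$ for $w_{ab}$ and a Poisson process $\Pi^{ab}$ of
rate $n$, all independent. Define a Hermitian matrix $W_t$ by
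\[
(W_t)_{ab}:=Z^{ab}_{\Pi^{ab}(t)},\qquad a\le b,\quad t\in[0,1].
\]
Since $\E|(W_1)_{ab}-Z_n^{ab}|^2=n^{-1}\E|w_{ab}|^2\,\E|\Pi^{ab}(1)-n|\lesssim n^{-1/2}$, we
have
\begin{equation}\label{eq:limit}
W_1\to W\quad\text{in distribution as $n\to\infty$ with $N$ fixed.}
\end{equation}
All estimates below are uniform in $n$.

The process $W_t$ starts at $0$, is piecewise constant, and changes one pair of entries at a
time. Its jumps have the form
\begin{equation}\label{eq:Delta}
\Delta=wE_{ab}+\bar wE_{ba}\quad(a<b)\qquad\text{or}\qquad
\Delta=wE_{aa}\quad(a=b,\ w\in\R),\qquad\text{with}\quad |w|\le\frac K{\sqrt N}.
\end{equation}
They occur with the predictable intensity $\mu_t=\sum_{a\le b}\mu_t^{ab}$, where
$\mu_t^{ab}$ is $n$ times the conditional law of the next increment of $Z^{ab}$ given those
already made. Besides \eqref{eq:Delta} we only use that
\begin{equation}\label{eq:moments}
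\int w\,\dd\mu^{ab}_t=0,\qquad
\int|w|^2\,\dd\mu_t^{ab}=\frac1N\quad(a<b),\qquad
\int|w|^2\,\dd\mu_t^{aa}\lesssim\frac1N .
\end{equation}
For a smooth bounded function $F$ we write $F_t:=F(t,W_t)$ and
\[
\nabla F:=F(t,W_t+\Delta)-F(t,W_t),\qquad \cL F:=\partial_tF+\int\nabla F\,\dd\mu_t .
\]
Compensating the jumps (Dynkin's formula, see \cite[Section~II.1]{JS}) shows that
$\mathcal M_t:=F_t-F_0-\int_0^t\cL F\,\dd s$ is a martingale with predictable quadratic
variation $\int_0^t\int|\nabla F|^2\,\dd\mu_s\,\dd s$. All rates will be measured against
\[
h_t:=\frac1{1-t+N^{-1}},\qquad\text{which satisfies}\qquad
\int_0^1h_t\,\dd t\lesssim\log N,\qquad\int_0^1\sqrt{h_t}\,\dd t\le2 .
\]
Times $t$ always lie in $[0,1]$, and $\inf\emptyset=\infty$. The next lemma is the only
concentration estimate we need.

\begin{lemma}[Fluctuations along the flow]\label{lem:fluct}
Let $\tau$ be a stopping time, $D_t$ a process with integrable paths, and $f_t>0$ an
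adapted, nondecreasing, right-continuous process. Suppose that for all $t<\tau$ and all
$\Delta$ as in \eqref{eq:Delta},
\begin{equation}\label{eq:three}
|\cL F-D_t|\lesssim h_tf_t,\qquad \int|\nabla F|^2\,\dd\mu_t\lesssim h_tf_t^2,\qquad
|\nabla F|\lesssim f_t .
\end{equation}
Then with very high probability $F_t=F_0+\int_0^tD_s\,\dd s+O(Kf_t)$ for all $t\le\tau$.
\end{lemma}

\begin{proof}
The first condition gives $\int_0^t|\cL F-D_s|\,\dd s\lesssim f_t\log N$, so it remains to
bound $\mathcal M_t$. We use Freedman's inequality in continuous time
\cite[Lemma~2.1]{vdG}: a real martingale starting at $0$, with jumps bounded by $c$ and
predictable quadratic variation bounded by $v$, reaches the level $x>0$ with probability at
most $\exp(-x^2/(2cx+2v))$. For the real and imaginary parts of
$\mathcal N_t:=\int_0^{t\wedge\tau}f_{s-}^{-1}\,\dd\mathcal M_s$ we have $c\lesssim1$ and
$v\lesssim\log N$. Here a jump at time $\tau$ is covered by taking left limits in
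\eqref{eq:three}. Thus $\sup_t|\mathcal N_t|\le K$ with very high probability. Integration
by parts gives
$|\mathcal M_t|=|f_t\mathcal N_t-\int_0^t\mathcal N_s\,\dd f_s|\le2Kf_t$ for $t\le\tau$.
\end{proof}

\subsection{Proof of the single resolvent law}
Fix $z$ with $N\ell=N\eta\nu\ge N^\epsilon$. The quantities $M,m,\nu$ always refer to this
point and do not depend on time. Put
\begin{equation}\label{eq:char}
z_t:=z+(1-t)m,\qquad \eta_t:=\Im z_t=t\eta+(1-t)\nu,\qquad
G_t:=(H_0+W_t-z_t)^{-1},\qquad \psi_t:=\frac1{\sqrt{N\eta_t\nu}} .
\end{equation}
By \eqref{eq:MDE} we have $G_{t=0}=M$. From $\nu\le\eta+1$ and $N\eta\nu\ge1$ we get
$\nu/\eta\le4N$. Together with $\eta_t\ge(1-t)\nu$ this gives
\begin{equation}\label{eq:scales}
\frac{\nu}{\eta_t}\lesssim h_t,\qquad \frac1{\eta_t}\lesssim\psi_t\sqrt{Nh_t},\qquad
\frac1{\nu\sqrt N}\le\psi_t\le K^{-10}.
\end{equation}

\begin{proposition}[Flow of one resolvent]\label{prop:1}
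For deterministic $B,\bm x,\bm y$, with very high probability we have for all $t\in[0,1]$
\[
|\Tr(G_t-M)B|\lesssim K^5\psi_t\sqrt{\frac{\Tr[\Im M\,BB^*]}{\eta_t}},\qquad
|(G_t-M)_{\bm x\bm y}|\lesssim K^5\psi_t\sqrt{(\Im M)_{\bm x\bm x}(\Im M)_{\bm y\bm y}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
At $t=1$ these inequalities say that $W_1$ lies in a closed set of matrices that does not
depend on $n$. By \eqref{eq:limit} and the portmanteau theorem, $W$ lies in this set with
very high probability. This gives \eqref{eq:av} and \eqref{eq:iso} up to a factor
$O(N^{5\delta})$, and $\delta$ is arbitrarily small.
\end{proof}

\subsection{Proof of the two resolvent bound}
Given $z_1,z_2$ as in Theorem~\ref{thm:2G}, define $G_{i,t},\eta_{i,t},\psi_{i,t}$ by
\eqref{eq:char} with the same $W_t$, and set
$\Phi_t:=\langle\Im G_{1,t}A\,\Im G_{2,t}A^*\rangle$.

\begin{proposition}[Flow of two resolvents]\label{prop:2}
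For deterministic $A$, the following holds with very high probability.
\begin{itemize}
\item[(i)] If $\langle M_1AM_2^*\rangle=0$, then
$\displaystyle\Phi_1\lesssim\Phi_0+\frac{|\langle M_1A\Im M_2\rangle
\langle\Im M_1A^*M_2\rangle|}{|1-\langle M_1M_2\rangle|}$.
\item[(ii)] If $\Re\langle M_1M_2^*\rangle\le\frac12$, then
$\Phi_1\lesssim\Phi_0+|\langle M_1AM_2^*\rangle|^2\langle\Im M_1\Im M_2\rangle$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:2G}]
Apply (i) to $\mathring A$ if $\theta=1$, and (ii) otherwise. Since
$\Phi_0=\langle\Im M_1\mathring A\,\Im M_2\mathring A^*\rangle$, the right side is
$O(\rho_1\rho_2\s_2^2)$ in both cases. Pass from $W_1$ to $W$ by \eqref{eq:limit} as before.
\end{proof}

\section{Single resolvent law: Proof of Proposition \ref{prop:1}}\label{sec:single}

We often drop the time index from $G$, $\psi$, $h$ and $\mu$.

\subsection{A priori bounds}
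Write $|\bm v|_M:=(\Im M)_{\bm v\bm v}^{1/2}$. Let $\mathcal V$ be the set of nonzero vectors
among $\bm x$, $\bm y$, $\bm e_a$ and $B\bm e_a$, $1\le a\le N$, and let
\begin{equation}\label{eq:tau}
\tau:=\inf\big\{t:\ |(G_t-M)_{\bm u\bm v}|\ge K^{-1}|\bm u|_M|\bm v|_M
\text{ for some }\bm u,\bm v\in\mathcal V\big\}.
\end{equation}
By Lemma~\ref{lem:M}, $\|M\bm v\|=\|M^*\bm v\|=\nu^{-1/2}|\bm v|_M$ and
$|\bm e_a|_M\le\nu^{-1/2}$. With the Ward identity $GG^*=G^*G=\Im G/\eta_t$ we obtain, for
$t<\tau$ and $\bm v\in\mathcal V$,
\begin{equation}\label{eq:apv}
\|G\bm v\|^2=\|G^*\bm v\|^2\le(1+K^{-1})\frac{|\bm v|_M^2}{\eta_t},\qquad
|G_{\bm e_a\bm v}|+|G_{\bm v\bm e_a}|\lesssim\frac{|\bm v|_M}{\sqrt\nu}.
\end{equation}
Also $|G_{aa}|\le2|M_{aa}|$ and $\langle MM^*\rangle\le1$. Using \eqref{eq:scales} and
$\Im m\le\nu$, we conclude that
\begin{equation}\label{eq:ap}
|G_{ab}|\lesssim\frac1\nu,\qquad \sum_a|G_{aa}|^2\lesssim N,\qquad
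\|G\bm e_a\|\lesssim\psi\sqrt N,\qquad \|G\|_2\lesssim\sqrt{Nh},\qquad
\|G\|\lesssim\psi\sqrt{Nh}.
\end{equation}
Finally, $\partial_t\eta_t=-\Im m$ and \eqref{eq:apv} give, for $s\le t\le\tau$,
\begin{equation}\label{eq:prop}
\exp\Big(\int_s^t\langle G_rG_r^*\rangle\,\dd r\Big)
\le\Big(\frac{\eta_s}{\eta_t}\Big)^{1+1/K}\le\frac{2\eta_s}{\eta_t}.
\end{equation}

\subsection{The effect of one jump}
The resolvent identity gives $\nabla G=-GTG$, where $T:=(\one+\Delta G)^{-1}\Delta$ is
supported on $\{a,b\}\times\{a,b\}$. We split $T=S+R$ with
\[
S:=\Delta-|w|^2(G_{bb}E_{aa}+G_{aa}E_{bb})\quad(a<b),\qquad S:=\Delta\quad(a=b).
\]
To a matrix $X$ we associate the nonnegative matrix
\begin{equation}\label{eq:hatX}
\widehat X_{ab}:=|X_{ab}|+|X_{ba}|+\frac K{\sqrt N}\big(|X_{aa}G_{bb}|+|X_{bb}G_{aa}|\big).
\end{equation}
For $t<\tau$, the first two bounds in \eqref{eq:ap} give
$\widehat X_{ab}\lesssim\max_{c,d}|X_{cd}|$ and $\|\widehat X\|_2\lesssim K\|X\|_2$.

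\begin{lemma}[One jump]\label{lem:jump}
Let $t<\tau$. For every matrix $X$,
\begin{equation}\label{eq:point}
|\Tr SX|+|\Tr TX|\lesssim|w|\widehat X_{ab},\qquad
|\Tr RX|\lesssim|w|^2\widehat G_{ab}\widehat X_{ab}.
\end{equation}
If $X$ is allowed to depend on $\Delta$, but $|X_{cd}|\le P_{cd}$ for a matrix $P$ that does
not, then
\begin{equation}\label{eq:int}
\int|\Tr TX|^2\,\dd\mu\lesssim\frac{K^2}N\|P\|_2^2,\qquad
\int|\Tr RX|\,\dd\mu\lesssim K^2\sqrt{\frac hN}\,\|P\|_2 .
\end{equation}
For every matrix $Y$, with $X:=GYG$,
\begin{equation}\label{eq:gen}
\Tr[(\cL G)Y]=\langle G-M\rangle\Tr X+O\Big(K^2\sqrt{\frac hN}\,\|X\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound $|\Tr SX|\le|w|\widehat X_{ab}$ is immediate. For $a<b$, inverting the $2\times2$
block gives
\[
T=\frac{S+|w|^2(G_{ab}E_{ab}+G_{ba}E_{ba})}{\mathfrak d},\qquad
\mathfrak d:=(1+wG_{ba})(1+\bar wG_{ab})-|w|^2G_{aa}G_{bb}.
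\]
For $a=b$ we have $T=S/\mathfrak d$ with $\mathfrak d:=1+wG_{aa}$. In both cases
$|\mathfrak d-1|\lesssim|w|\widehat G_{ab}\lesssim K\psi\le K^{-9}$, and \eqref{eq:point}
follows. By \eqref{eq:moments}, the two integrals in \eqref{eq:int} are then
$O(N^{-1}\|\widehat P\|_2^2)$ and $O(N^{-1}\|\widehat G\|_2\|\widehat P\|_2)$, which proves
\eqref{eq:int}.

Since $\partial_tG=-mG^2$, we have $\Tr[(\cL G)Y]=-m\Tr X-\int\Tr TX\,\dd\mu$. The
contribution of $R$ is bounded by \eqref{eq:int}. For that of $S$, the deterministic rates
\eqref{eq:moments} give
\[
-\int\Tr SX\,\dd\mu=\frac1N\sum_{a\ne b}G_{bb}X_{aa}
=\langle G\rangle\Tr X+O\big(N^{-1}\|G\|_2\|X\|_2\big).\qedhere
\]
\end{proof}

\subsection{Characteristic flow: Conclusion of the proof}
We test $G$ against the following $O(N^2)$ matrices $Y$, each with its own nondecreasing
size parameter $\beta_t$:
\[
Y\in\{\one,B\},\quad\beta_t:=\sqrt{\frac{\Tr[\Im M\,YY^*]}{\eta_t}};\qquad\qquad
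Y=\bm v\bm u^*\ \ (\bm u,\bm v\in\mathcal V),\quad\beta_t:=|\bm u|_M|\bm v|_M .
\]
We may assume $B\ne0$. For $t<\tau$, the matrix $X=GYG$ satisfies
\begin{equation}\label{eq:X}
\|X\|_2\lesssim\psi\sqrt{Nh}\,\beta_t,\qquad
\max_{a,b}|X_{ab}|\lesssim\psi\sqrt N\,\beta_t,\qquad
|\Tr X|\lesssim\sqrt{Nh}\,\beta_t .
\end{equation}
Indeed, for $Y\in\{\one,B\}$, applying \eqref{eq:apv} to the columns of $Y$ gives
$\|GY\|_2\lesssim\beta_t$. The three quantities are at most $\|GY\|_2$ times $\|G\|$,
$\max_b\|G\bm e_b\|$ and $\|G\|_2$ respectively, and \eqref{eq:ap} applies. For
$Y=\bm v\bm u^*$, \eqref{eq:apv} gives $|\Tr X|\le\|X\|_2\lesssim\beta_t/\eta_t$ and
$|X_{ab}|\lesssim\beta_t/\nu$, and \eqref{eq:scales} applies.

By Lemma~\ref{lem:jump} and the first two bounds in \eqref{eq:X}, the conditions
\eqref{eq:three} hold for $F=\Tr GY$ with $D_t=\langle G-M\rangle\Tr X$ and
$f_t=K^2\psi_t\beta_t$. Hence, with very high probability, for all these $Y$ and all
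$t\le\tau$,
\begin{equation}\label{eq:master}
\Tr(G_t-M)Y=\int_0^t\langle G_s-M\rangle\Tr[G_sYG_s]\,\dd s+O(K^3\psi_t\beta_t).
\end{equation}
We work on this event. For $Y=\one$ we have $\psi_t\beta_t\le1/\eta_t$, so
\[
|\langle G_t-M\rangle|\le\int_0^t\langle G_sG_s^*\rangle\,|\langle G_s-M\rangle|\,\dd s
+O\Big(\frac{K^3}{N\eta_t}\Big).
\]
Gronwall's inequality, \eqref{eq:prop} and $\langle G_sG_s^*\rangle\lesssim h_s$ yield
\begin{equation}\label{eq:trace}
|\langle G_t-M\rangle|\le\frac{CK^3}{N\eta_t}
+C\int_0^t\frac{K^3}{N\eta_s}\,h_s\,\frac{\eta_s}{\eta_t}\,\dd s\le\frac{K^4}{N\eta_t},
\qquad t\le\tau .
\end{equation}
By \eqref{eq:trace}, \eqref{eq:scales} and the last bound in \eqref{eq:X}, the integrand in
\eqref{eq:master} is $O(K^4h_s\psi_s\beta_s)$. Therefore
\[
|\Tr(G_t-M)Y|\lesssim K^5\psi_t\beta_t,\qquad t\le\tau .
\]
For $Y=\bm v\bm u^*$ this gives $|(G_t-M)_{\bm u\bm v}|\lesssim K^{-5}|\bm u|_M|\bm v|_M$. If
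$\tau\le1$, then by right-continuity the inequality in \eqref{eq:tau} holds at $t=\tau$,
which is a contradiction. So $\tau=\infty$, and Proposition~\ref{prop:1} is proved. \qed

\section{Two resolvent flow: Proof of Proposition \ref{prop:2}}\label{sec:two}

In this section $G_i$ and $\eta_i$ stand for $G_{i,t}$ and $\eta_{i,t}$, and
$\psi=\psi_t:=\max_i\psi_{i,t}$. Let $\tau$ be the first time at which, for $i=1$ or $i=2$,
the condition in \eqref{eq:tau} with $\mathcal V=\{\bm e_1,\dots,\bm e_N\}$ is met or
$|\langle G_i-M_i\rangle|\ge2K^4/(N\eta_i)$. By Section~\ref{sec:single}, $\tau=\infty$ with
very high probability. For $t<\tau$ we may use \eqref{eq:ap}, \eqref{eq:prop} and
Lemma~\ref{lem:jump} for both resolvents and, by conjugation, for their adjoints. In
particular, \eqref{eq:gen} and \eqref{eq:scales} give
\begin{equation}\label{eq:gen2}
|\Tr[(\cL G_i)Y]|\lesssim K^4\sqrt{\frac hN}\,\big(\psi|\Tr X|+\|X\|_2\big),
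\qquad X=G_iYG_i .
\end{equation}

We may assume $A\ne0$. Write $G^+:=G$ and $G^-:=G^*$, and for $\sigma\in\{+,-\}^2$ put
\[
Q^\sigma:=G_1^{\sigma_1}AG_2^{\sigma_2},\qquad \alpha^\sigma_t:=\langle Q^\sigma\rangle,
\qquad k^\sigma_t:=\langle G_1^{\sigma_1}G_2^{\sigma_2}\rangle,\qquad
\Lambda_t:=\sup_{s\le t}\sqrt{\Phi_s}.
\]
By the Ward identity, $\|Q^\sigma\|_2^2=N\Phi_t/(\eta_1\eta_2)$ for every $\sigma$. We denote
this common norm by $\|Q\|_2$.

\subsection{The evolution equations}

\begin{lemma}\label{lem:evol}
With very high probability, for all $t\in[0,1]$ and all $\sigma$,
\begin{align}
\alpha_t^\sigma&=\alpha_0^\sigma+\int_0^tk^\sigma_s\alpha_s^\sigma\,\dd s
+O\Big(\frac{K^5\psi_t\Lambda_t}{\sqrt{N\eta_{1,t}\eta_{2,t}}}\Big),\label{eq:alpha}\\
\Phi_t&=\Phi_0+\frac12\Re\int_0^t\Big(\alpha_s^{+-}\overline{\alpha_s^{-+}}
-\alpha_s^{++}\overline{\alpha_s^{--}}\Big)\dd s+O(K^5\psi_t\Lambda_t^2).\label{eq:Phi}
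\end{align}
\end{lemma}

\begin{proof}
We verify \eqref{eq:three} for $t<\tau$, using the product rule
\[
\cL(F_1F_2)=(\cL F_1)F_2+F_1\cL F_2+\int\nabla F_1\nabla F_2\,\dd\mu
\]
and three observations on the matrices $T_i=S_i+R_i$ belonging to $G_i$.

(a) By \eqref{eq:point} and \eqref{eq:ap}, $\|T_i\|\lesssim K/\sqrt N$ and
$\|\Im T_i\|\le\|T_i-\Delta\|\lesssim K^2/(N\nu_i)$. As $T_i$ is supported on $\{a,b\}^2$, it
follows that $\|G_iT_i\|_2+\|T_iG_i\|_2\lesssim K\psi$. The Ward identity then gives
\[
\Im(G_iT_iG_i)=\eta_iG_iU_iG_i^*,\qquad U_i:=T_iG_i+G_i^*T_i^*+\frac{\Im T_i}{\eta_i},
\qquad \|U_i\|\lesssim K\psi .
\]
The same holds with $S_i$ in place of $T_i$; we call the corresponding matrix $U_i'$.

(b) If $X=X_1UX_2$, where only $U$ depends on $\Delta$ and $\|U\|\le\gamma$, then
\eqref{eq:int} applies with $P_{cd}=\gamma\|X_1^*\bm e_c\|\|X_2\bm e_d\|$. This matrix has
$\|P\|_2=\gamma\|X_1\|_2\|X_2\|_2$.

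(c) For $X,Y$ not depending on $\Delta$, and with or without adjoints on $S_1$ and $S_2$,
\[
\int\Tr[S_1XS_2Y]\,\dd\mu=N\langle X\rangle\langle Y\rangle
+O\big(K^2N^{-1}\|X\|_2\|Y\|_2\big).
\]
To see this, define $\widehat X$ and $\widehat Y$ by \eqref{eq:hatX} with
$|(G_1)_{cc}|+|(G_2)_{cc}|$ in place of $G_{cc}$, and expand the trace in matrix entries. For
$a<b$, two of the terms add up to $|w|^2(X_{aa}Y_{bb}+X_{bb}Y_{aa})$. In every other term,
each diagonal entry $X_{cc}$ or $Y_{cc}$ is accompanied by its own factor $(S_i)_{cc}$. These
terms are thus $O(|w|^2\widehat X_{ab}\widehat Y_{ab})$, and so is the whole trace for $a=b$.
Now integrate with \eqref{eq:moments} and use the Schwarz inequality.

\smallskip
\emph{Proof of \eqref{eq:alpha}.} Let $F=\Tr Q^\sigma$. The signs play no role, so we omit
them. Then
\[
\nabla F=-\Tr[T_1QG_1]-\Tr[T_2G_2Q]+\Tr[T_1Q(T_2G_2)G_1].
\]
By (a), $|\nabla F|\lesssim K\psi\|Q\|_2$. By \eqref{eq:ap}, the matrices $X=QG_1$ and
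$X=G_2Q$ satisfy
\[
\psi|\Tr X|+\|X\|_2\lesssim\psi\sqrt{Nh}\,\|Q\|_2 .
\]
Hence \eqref{eq:int}, with (b) for the third term, gives
$\int|\nabla F|^2\dd\mu\lesssim K^4\psi^2h\|Q\|_2^2$. By \eqref{eq:gen2}, the first two terms
of the product rule are $O(K^4\psi h\|Q\|_2)$. The third is the integral of
\[
\Tr[G_1T_1QT_2G_2]=\Tr[S_1QS_2G_2G_1]+\Tr[R_1Q(T_2G_2)G_1]+\Tr[R_2G_2(G_1S_1)Q].
\]
We apply (c) to the first summand, using $\|G_2G_1\|_2\lesssim\psi Nh$, and (b) to the other
two. The integral is $Nk^\sigma\alpha^\sigma+O(K^3\psi h\|Q\|_2)$. Lemma~\ref{lem:fluct} with
$f_t=K^4\psi_t\Lambda_t\sqrt{N/(\eta_1\eta_2)}$ now gives \eqref{eq:alpha}.

\smallskip
\emph{Proof of \eqref{eq:Phi}.} Let $F=N\Phi=\eta_1\eta_2\|Q\|_2^2$. By \eqref{eq:scales},
\begin{equation}\label{eq:QF}
(\eta_1+\eta_2)\|Q\|_2^2\lesssim\psi\sqrt{Nh}\,F,\qquad \|Q\|_2^2\lesssim\psi^2Nh\,F .
\end{equation}
By (a), a jump replaces $\Im G_i=\eta_iG_iG_i^*$ with $\eta_iG_i(\one-U_i)G_i^*$. Since $F$
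is monotone in the positive matrices $\Im G_1$ and $\Im G_2$, we get
$|\nabla F|\lesssim K\psi F$. Moreover,
\[
\nabla F=-\eta_2\Im\Tr\big[T_1Q^{++}(\one-U_2)(Q^{-+})^*\big]
-\eta_1\Im\Tr\big[T_2(Q^{--})^*Q^{-+}\big],
\]
so (b) and \eqref{eq:QF} give $\int|\nabla F|^2\dd\mu\lesssim K^2\psi^2hF^2$. For the first
two terms of the product rule we use \eqref{eq:gen2} with $X=\eta_2Q^{++}(Q^{-+})^*$ and
$X=\eta_1(Q^{--})^*Q^{-+}$. By \eqref{eq:QF} they are $O(K^4\psi hF)$. The third term is the
integral of
\begin{align*}
\Tr\big[\Im(G_1T_1G_1)A\,\Im(G_2T_2G_2)A^*\big]
={}&-\frac14\sum_\sigma\sigma_1\sigma_2
\Tr\big[S_1^{\sigma_1}Q^\sigma S_2^{\sigma_2}(Q^{-\sigma})^*\big]\\
&+\eta_2\Im\Tr\big[R_1Q^{++}U_2(Q^{-+})^*\big]
+\eta_1\Im\Tr\big[R_2(Q^{--})^*U_1'Q^{-+}\big],
\end{align*}
where $S^+:=S$ and $S^-:=S^*$. By (c), (b) and \eqref{eq:QF}, this integral is
\[
-\frac N4\sum_\sigma\sigma_1\sigma_2\,\alpha^\sigma\overline{\alpha^{-\sigma}}
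+O(K^3\psi^2hF).
\]
Lemma~\ref{lem:fluct} with $f_t=K^4\psi_tN\Lambda_t^2$ gives \eqref{eq:Phi}.
\end{proof}

\subsection{Gronwall estimates: Conclusion of the proof}
We work on the event that $\tau=\infty$ and that Lemma~\ref{lem:evol} holds both for $A$ and
for $\one$. The rest of the argument is deterministic. For the observable $\one$, the
quantity $\alpha^\sigma$ is $k^\sigma$, and we denote the corresponding $\Lambda_t$ by
$\Theta_t$. With $r:=\sqrt{\nu_2/\nu_1}$, the bounds $\langle\Im G_i\rangle\lesssim\nu_i$ and
$\|\Im G_i\|\le1/\eta_i$ give
\begin{equation}\label{eq:Theta}
\Theta_t\lesssim\min\Big\{\frac{\nu_1}{\eta_2},\frac{\nu_2}{\eta_1}\Big\}^{1/2}
=\frac1{\psi\sqrt{N\eta_1\eta_2}}\lesssim\sqrt h\,\min\{r,r^{-1}\}.
\end{equation}

\emph{Step 1: Solving \eqref{eq:alpha}.} Let $\cE^\sigma_t:=\exp\int_0^tk_s^\sigma\,\dd s$.
We have $|k^\sigma|\le\frac12\langle G_1G_1^*+G_2G_2^*\rangle\lesssim h$, so \eqref{eq:prop}
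gives
\[
\Big|\frac{\cE^\sigma_t}{\cE^\sigma_s}\Big|
\lesssim\sqrt{\frac{\eta_{1,s}\eta_{2,s}}{\eta_{1,t}\eta_{2,t}}},\qquad s\le t .
\]
If $e_t$ denotes the error term in \eqref{eq:alpha}, variation of constants yields
\begin{equation}\label{eq:duhamel}
|\alpha_t^\sigma-\cE_t^\sigma\alpha_0^\sigma|
=\Big|e_t+\int_0^tk_s^\sigma\frac{\cE_t^\sigma}{\cE_s^\sigma}e_s\,\dd s\Big|
\le\frac{K^6\psi_t\Lambda_t}{\sqrt{N\eta_{1,t}\eta_{2,t}}}
\lesssim K^6\psi_t^2\Lambda_t\sqrt{h_t}\,\min\{r,r^{-1}\}.
\end{equation}
For the observable $\one$, this and \eqref{eq:Theta} give
$|k_t^\sigma-\cE_t^\sigma k_0^\sigma|\lesssim K^6/(N\eta_{1,t}\eta_{2,t})$. Integrating
$\partial_t(1/\cE^\sigma_t)=-k^\sigma_t/\cE^\sigma_t$, we find
\[
\big|(1-tk_0^\sigma)\cE_t^\sigma-1\big|
=\Big|\int_0^t(k_s^\sigma-\cE_s^\sigma k_0^\sigma)\frac{\cE_t^\sigma}{\cE_s^\sigma}\,\dd s\Big|
\lesssim\frac{K^6}{N\sqrt{\eta_{1,t}\eta_{2,t}}}\int_0^t\frac{h_s\,\dd s}{\sqrt{\nu_1\nu_2}}
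\lesssim K^7\psi_t^2 .
\]
Therefore
\begin{equation}\label{eq:E}
|\cE^\sigma_t|\le\frac2{|1-tk_0^\sigma|},\qquad\text{where}\quad
k_0^\sigma=\langle M_1^{\sigma_1}M_2^{\sigma_2}\rangle,\quad|k_0^\sigma|<1 .
\end{equation}

\emph{Step 2: Inserting the solution into \eqref{eq:Phi}.} Put $\alpha:=\alpha^{+-}$ and
\[
u:=\alpha^{++}-\alpha=2\ii\langle G_1A\Im G_2\rangle,\qquad
v:=\alpha^{--}-\alpha=-2\ii\langle\Im G_1AG_2^*\rangle,\qquad
q:=4\langle\Im G_1A\Im G_2\rangle .
\]
Then $\alpha^{-+}=\alpha+u+v+q$, so the integrand in \eqref{eq:Phi} has the same real part as
$\alpha\bar q-u\bar v$. The Schwarz inequality gives
$|u|^2\le4\Phi\langle\Im G_2\rangle/\eta_1$, $|v|^2\le4\Phi\langle\Im G_1\rangle/\eta_2$ and
$|q|^2\le16\Phi\langle\Im G_1\Im G_2\rangle$. Thus
\begin{equation}\label{eq:uvq}
|u|\lesssim r\sqrt h\,\Lambda,\qquad |v|\lesssim r^{-1}\sqrt h\,\Lambda,\qquad
|q|\lesssim\Theta\Lambda .
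\end{equation}
Up to the error in \eqref{eq:duhamel}, the quantities $\alpha$, $u$ and $v$ equal
$\cE^{+-}\alpha_0$,
\[
\widetilde u:=\cE^{++}u_0+(\cE^{++}-\cE^{+-})\alpha_0\qquad\text{and}\qquad
\widetilde v:=\cE^{--}v_0+(\cE^{--}-\cE^{+-})\alpha_0 .
\]
By \eqref{eq:uvq} and \eqref{eq:Theta}, these replacements change the integrand by
$O(K^6\psi^2h\Lambda^2)$. The total error in \eqref{eq:Phi} is thus $O(K^{-5}\Lambda_t^2)$.
Taking the supremum over times up to $t$ and absorbing this error, we arrive at
\begin{equation}\label{eq:final}
\Lambda_t^2\lesssim\Phi_0+\int_0^t\Big(|\cE_s^{+-}\alpha_0|\,\Theta_s\Lambda_s
+|\widetilde u_s\widetilde v_s|\Big)\dd s .
\end{equation}

\emph{Step 3: Proof of (i).} Here $\alpha_0=0$. Write
$k:=\langle M_1M_2\rangle=k_0^{++}=\overline{k_0^{--}}$. Since $|k|<1$, we have
$|1-sk|\ge\max\{1-s,|1-k|/2\}$. By \eqref{eq:final} and \eqref{eq:E},
\[
\Phi_1\lesssim\Phi_0+|u_0v_0|\int_0^1\frac{\dd s}{|1-sk|^2}
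\lesssim\Phi_0+\frac{|u_0v_0|}{|1-k|}.
\]
This is (i), because $u_0=2\ii\langle M_1A\Im M_2\rangle$ and, as $\Im M_1$ commutes with
$M_2$, $\overline{v_0}=2\ii\langle\Im M_1A^*M_2\rangle$.

\smallskip
\emph{Step 4: Proof of (ii).} We have
$\Re k_0^{++}=\Re k_0^{+-}-2\langle\Im M_1\Im M_2\rangle$. Hence $\Re k_0^\sigma\le\frac12$
for all $\sigma$, and \eqref{eq:E} gives $|\cE^\sigma|\le4$. Let
$J_t:=\int_0^t\Theta_s\sqrt{h_s}\,\dd s$. The inequality
$|e^x-e^y|\le\max\{|e^x|,|e^y|\}\,|x-y|$ and \eqref{eq:uvq} for the observable $\one$ show
that
\[
|\cE_t^{++}-\cE_t^{+-}|\lesssim rJ_t,\qquad|\cE_t^{--}-\cE_t^{+-}|\lesssim r^{-1}J_t .
\]
Together with \eqref{eq:uvq} at time $0$, this gives
$|\widetilde u_t\widetilde v_t|\lesssim(\Lambda_0+|\alpha_0|J_t)^2$. So \eqref{eq:final}
becomes $\Lambda_t^2\lesssim(\Lambda_0+|\alpha_0|J_t)^2+\Lambda_t|\alpha_0|J_t$, that is,
\[
\Lambda_t\lesssim\Lambda_0+|\alpha_0|\int_0^t\Theta_s\sqrt{h_s}\,\dd s .
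\]
For the observable $\one$ we have $\Lambda=\Theta$ and $|\alpha_0|\le1$, so Gronwall's
inequality gives $\Theta_1\lesssim\Theta_0$. Inserting this into the same inequality for $A$,
we get $\Lambda_1\lesssim\Lambda_0+|\alpha_0|\Theta_0$, which is (ii). \qed

\appendix

\section{Additional technical proofs}

\subsection{Truncation: Proof of \eqref{eq:bounded}}\label{app:trunc}
Fix $D>0$ and let $\chi=\sqrt Nw_{ab}$. Let $\Omega$ be the union of $\{|\chi|>K/2\}$ and an
independent event of probability $N^{-D}$. By Assumption~\ref{ass} and Markov's inequality,
for large $N$,
\[
\P(\Omega)\le2N^{-D},\qquad
\E\big[|\chi|^2\,\big|\,\Omega\big]\le\E|\chi|^2+N^D\,\E\big[|\chi|^2;|\chi|>K/2\big]
\le C_2+1 .
\]
On $\Omega$, replace $\chi$ by
$\E[\chi\,|\,\Omega]\pm\operatorname{Var}(\chi\,|\,\Omega)^{1/2}$ with an independent
symmetric sign. The new variable is bounded by $K/2$, is real if $\chi$ is, and has the same
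mean and variance as $\chi$. Doing this independently for all $a\le b$ gives a matrix that
satisfies \eqref{eq:bounded} and equals $W$ with probability at least $1-2N^{2-D}$. The
constants in Sections~\ref{sec:flow}--\ref{sec:two} depend on the entry distributions only
through $C_2$. Since $D$ is arbitrary, the reduction follows.

\subsection{The grid argument in Section~\ref{sec:ETH}}\label{app:grid}
On $\mathcal D$ we have $\eta\ge1/(2N)$ and, by Lemma~\ref{lem:M}, $\Im M\ge N^{-C}$. Both
$G$ and $M$ are bounded by $2N$ and are $4N^2$-Lipschitz there. The remaining denominators in
\eqref{eq:reg} and \eqref{eq:s2} satisfy
\[
|1-\langle M_1M_2\rangle|\ge1-\langle M_1M_1^*\rangle^{1/2}\ge\frac{\eta_1}{2\nu_1}
\ge\frac1{8N},\qquad |\langle M_1M_2^*\rangle|\ge\frac12\quad\text{if }\theta\ne0 .
\]
On each of the three level sets of $\theta$ in $\mathcal D^2$, both sides of \eqref{eq:2G}
are therefore Lipschitz with constant $N^C\|A\|_2^2$.

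On each level set we may also assume $\|A\|_2\le N^C\|\mathring A\|_2$. For $\theta=0$ this
is trivial. For $\theta=\frac12$ it follows from
$A=\mathring A+\langle M_1\mathring AM_2^*\rangle\langle M_1M_2^*\rangle^{-1}\one$. For
$\theta=1$ it holds after replacing $A$ by $A-\langle A\rangle\one$, which does not change
$\mathring A$. The right side of \eqref{eq:2G} is then at least $N^{-C}\|A\|_2^2$. So it
suffices to have \eqref{eq:2G} on an $N^{-2C}$-net of each level set. Such a net can be
chosen of polynomial size, and Theorem~\ref{thm:2G} with $\epsilon=\xi$ and a union bound
complete the argument.

\end{document}
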